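# False Discovery Control without Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequence count data determine log-fold-changes in absolute abundance only up to a common unknown shift, the change in total load. No single taxon can therefore be tested, and existing methods restore error control by measuring scale or making assumptions about it. We show that the false discovery rate (FDR) can be controlled with neither, and we determine exactly at what cost. For a general class of measurement models, including Poisson and negative binomial counts, we find the largest asymptotic number of discoveries that a valid procedure can guarantee. A procedure with finite-sample FDR control attains it. When the distribution of the nonzero effects has no atoms, this number equals that of an oracle who knows the scale, even if most taxa change. Signed discoveries need some information about scale, but it is enough to know that a small fraction of taxa are unchanged. We also find the sharp limit imposed by noise. For $m$ effects with density $g$, measured with small Gaussian error $\sigma$, nearly all can be reported without scale if and only if the FDR level is asymptotically at least $2\pi\sigma\|g\|_\infty/\sqrt{\log(m\sigma)}$. Below this threshold we give the exact fraction that can be reported.

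## 1 Introduction

A microbiome survey records how many sequence reads in each of $N$ samples belong to each of $D$ taxa. The number of reads says little about the number of microbes in the sampled system, so the survey measures composition and loses scale. Differential abundance analysis nevertheless asks which taxa changed in absolute abundance.

Nixon et al. (2022) named this kind of problem Scale Reliant Inference (SRI). They proved that the log-fold-change (LFC) of a taxon has no consistent estimator, no useful confidence set, and no test with power above its level. They viewed published claims of error control with skepticism and proposed Bayesian models of the missing scale. Their work leaves a practical question open. Given what is actually known about scale, how many discoveries can be made at a guaranteed FDR?

An example shows that the answer need not be zero, even when nothing is known. Suppose that the compositional LFCs of 1,000 taxa are observed without noise. Of these, 900 share one value and the other 100 are all different. Report the 100. If the 900 are unchanged, every report is correct. If they all changed together, then at most one of the 100 is unchanged, because unchanged taxa share a compositional LFC. Whatever happened to total load, at least 99% of the list is correct. Each taxon is untestable, but no single value of the scale can make many of the reports false at once.

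This article develops that observation into an exact theory for noisy data. It makes three contributions.

First, we determine the *discovery frontier*, the largest fraction of taxa that a valid procedure can be guaranteed to report (Theorem 2.3). The result covers signed and unsigned claims, with scale unknown, known, or confined to a set. It follows that ignorance of scale often costs nothing to first order (Corollary 2.4). The frontier is also the yield of a Bayesian analysis under a least favorable scale model (Theorem 2.5).

Second, we find the *resolution limit* of inference without scale, with its sharp constant and its full power curve, at every level of sparsity (Theorem 2.6).

Third, we give a simple step-up procedure that needs only confidence intervals for the compositional LFCs. It controls the FDR in finite samples, for every value of the scale and under arbitrary dependence between taxa (Theorem 3.1).

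The results use only the fact that many parameters share one unidentified shift. They apply equally to gene expression, proteomics and other assays that require normalization. All proofs are in the Supplement.

## 2 A Theory for False Discovery Control without Scale

### 2.1 Notation

Let $W_{dn}>0$ be the absolute abundance of taxon $d$ in sample $n$, and let $x_n\in\{0,1\}$ be the condition of that sample. The LFC is
$$\theta_d=\operatorname*{mean}_{n:x_n=1}\log W_{dn}-\operatorname*{mean}_{n:x_n=0}\log W_{dn}.$$
It decomposes as
$$\theta_d=\mu_d-a, \tag{2.1}$$
where $\mu_d$ is the compositional LFC and $-a$ is the LFC of total load. The distribution of the data determines $\mu_d$ and does not depend on $a$. We use nothing beyond (2.1), so a constant common to all taxa may be moved between $\mu_d$ and $a$.

We write $\mathcal N=\{d:\theta_d=0\}$ for the unchanged taxa, $\varphi_\sigma$ for the $N(0,\sigma^2)$ density, and $P\delta=\int\delta\,dP$.

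### 2.2 Formal Problem Statement

Fix nonempty closed intervals $F_1,\dots,F_K$. *Claim $k$* about taxon $d$ asserts that $\theta_d\notin F_k$. There are three standard cases.

- *Unsigned* claims have $K=1$ and $F_1=\{0\}$.
- *Signed* claims have $F_1=(-\infty,0]$ and $F_2=[0,\infty)$.
- Claims of a relevant change have $K=1$ and $F_1=[-\Delta,\Delta]$.

A procedure, which may be randomized, reports a list $R$ of taxa with one claim for each. If $V$ of these claims are false, then $\mathrm{FDP}=V/\max(|R|,1)$ and $\mathrm{FDR}=\mathbb E[\mathrm{FDP}]$.

*Scale knowledge* is a pair $(C,\nu)$, with $C\subseteq\mathbb R$ closed and $\nu\in[0,1)$. It states that $a\in C$ and $|\mathcal N|\ge\nu D$. A configuration, meaning a distribution of the data together with a value of $a$, is *admissible* if it satisfies this statement. A correct normalization corresponds to a one-point $C$, an interval assumption to an interval $C$, and the usual majority assumption to $\nu=1/2$.

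**Definition 2.1 (Valid and Scale-Free Procedures).** A procedure is *valid* at level $q$ if $\mathrm{FDR}\le q$ at every admissible configuration. It is *scale-free* if it is valid for $(C,\nu)=(\mathbb R,0)$.

### 2.3 Comparison with Existing Approaches

Existing methods restrict the scale in one of several ways:

- a reference set of unchanged taxa (Brill, Amir and Heller, 2022);
- an unchanged majority (Wang, 2023);
- a mode of the effects at zero (Zhou et al., 2022; Gu, Chiaromonte and Silverman, 2025);
- an interval for total load (McGovern and Silverman, 2025).

Morton et al. (2019) avoid such restrictions by ranking taxa instead of declaring them changed. The theory of testing with an unknown null also begins by identifying the null, through a majority (Roquain and Verzelen, 2022) or one-sided effects (Carpentier et al., 2021). Gao, Hu and Zhao (2026) control a whole curve of FDRs indexed by the null location, for one-sided hypotheses. Here the null is never identified, and the same level $q$ holds at every location.

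The closest earlier work is Choi (2026), on selection under partially identified label shift. Choi observes that worst cases for different candidates need not occur together, and expresses the limiting yield as a linear program over compatible mixtures. That work takes the observable distributions as known, on a fixed finite partition. Our population program has the same form. The work here is to attain it with finite-sample validity when the mixing distribution is unknown and unrestricted, to evaluate it for SRI, and to find the sharp effect of sampling noise.

We borrow confidence sets for mixing distributions from Ignatiadis and Wager (2022), one-sided inference from Donoho (1988), and simultaneous FDP bounds from Goeman and Solari (2011). Other borrowed tools are credited where they appear.

### 2.4 Limits on Scale-Free Inference

Two obstructions hold at every sample size.

**Proposition 2.2 (Obstructions).** Let a procedure be scale-free at level $q$.

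1. For unsigned claims, if $\mu_1,\dots,\mu_D$ take only $k$ distinct values, then $\Pr(R\ne\emptyset)\le kq$.
2. For signed claims, $\Pr(R\neq\emptyset)\le 2q$.

Scale-free discoveries must therefore be unsigned, and the effects must be varied. The next subsection describes everything that remains possible.

### 2.5 The Discovery Frontier

Let $X_d$ be the data for taxon $d$, with values in a Euclidean space. It has law $P_{\xi_d}$, where $\xi_d$ is an unknown point of a Polish space $\Xi$. We take $\mu_d=\mu(\xi_d)$ for a continuous function $\mu$. For a probability measure $H$ on $\Xi$, put $P_H=\int P_\xi\,H(d\xi)$. Let $H_D$ be the empirical distribution of $\xi_1,\dots,\xi_D$. We assume the following.

- **(A1)** The map $\xi\mapsto P_\xi$ is continuous in total variation.
- **(A2)** If $P_{H_n}\to P_H$ weakly, then $H_n\to H$ weakly.
- **(A3)** For a known $\kappa\ge1$ and all nonnegative functions $f_d$,
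$$\mathbb E\prod_d f_d(X_d)\le\prod_d\big(\mathbb E f_d(X_d)^\kappa\big)^{1/\kappa}.$$

Section 4 gives count and Gaussian models that satisfy (A1) and (A2). Condition (A3) holds with $\kappa=1$ for independent taxa. By Hölder's inequality, it holds when the taxa form independent blocks of size at most $\kappa$. It also holds for jointly Gaussian scalars whose correlation matrix has largest eigenvalue at most $\kappa$ (Chen, Dafnis and Paouris, 2015, Theorem 1).

The identification region of $a$ is
$$\mathrm{Id}(H)=\{a\in C: H(\mu=a)\ge\nu\}.$$
A *rule* is a measurable map $\delta=(\delta_1,\dots,\delta_K)$ with $\delta_k\ge0$ and $\sum_k\delta_k\le1$. It makes claim $k$ with probability $\delta_k(x)$ about a taxon whose data are $x$. Its yield and error are
$$y_H(\delta)=\sum_kP_H\delta_k,\qquad e_H(\delta,a)=\sum_k\int \mathbf 1\{\mu(\xi)-a\in F_k\}\,P_\xi\delta_k\;H(d\xi).$$
The *discovery frontier* is
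$$\mathcal Y(q)=\sup\big\{y_H(\delta):\ e_H(\delta,a)\le q\,y_H(\delta)\ \text{ for all }a\in \mathrm{Id}(H)\big\}. \tag{2.2}$$
Let $q_0=\inf\{q:\mathcal Y(q)>0\}$ be the level at which discovery first becomes possible.

**Theorem 2.3 (Discovery Frontier).** Assume (A1)–(A3). Fix $q\in(0,1)$ and an $H$ with $\mathrm{Id}(H)\neq\emptyset$.

1. Algorithm 2 of Section 3.3 is valid at level $q$, for every $D$.
2. Suppose that $H_D\to H$ weakly, $\kappa/D\to0$ and $q\ne q_0$. Then Algorithm 2, tuned without knowledge of $H$, satisfies $\Pr\{|R|\ge(\mathcal Y(q)-\eta)D\}\to1$ for every $\eta>0$.
3. Suppose that the $\xi_d$ are independent draws from $H$, and that the $X_d$ are independent given the $\xi_d$. If $\nu>0$, suppose also that no $a\in C$ has $H(\mu=a)=\nu$ exactly. If any sequence of procedures is valid at level $q+o(1)$ and satisfies $\Pr(|R|\ge yD)\to1$, then $y\le\mathcal Y(q)$.

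We measure yield with high probability because expected yield rewards lotteries, such as reporting everything with probability $q$ (compare Nie and Wu, 2023).

Let $a_0$ be the true shift. Write $\mathcal Y^\circ$ for the frontier under the knowledge $(\{a_0\},0)$. By part 3, it bounds the guaranteed yield of every valid procedure that is given the true scale. Let $p_0=H(\mu=a_0)$ be the fraction of unchanged taxa, and let $p_1=\sup_{a\ne a_0}H(\mu=a)$ be the largest fraction sharing one nonzero effect.

**Corollary 2.4 (Oracle Power).**

1. For unsigned claims and no scale knowledge, $\mathcal Y(q)=\mathcal Y^\circ(q)$ whenever $p_1\le q\,\mathcal Y^\circ(q)$. In particular, if the nonzero effects have an atomless distribution, the two frontiers agree for every $q$ and every $p_0$.
2. For any type of claim and the knowledge $(\mathbb R,\nu)$, we have $\mathcal Y(q)=\mathcal Y^\circ(q)$ whenever $p_1<\nu<p_0$.

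The atomless case is the standard two-groups model. In that model, a perfect measurement of total load adds nothing to the first-order number of unsigned discoveries. This holds with weak signals, a fixed number of samples and a fixed sequencing depth per taxon. To obtain signs as well, it suffices to know that, say, 1% of taxa are unchanged, provided the true fraction is larger. The identity of those taxa is not needed.

The frontier also has a Bayesian description. A *scale model* is a probability measure $\lambda$ on $\mathrm{Id}(H)$. Let $\mathcal Y_\lambda(q)$ be the largest yield subject to the single constraint $\int e_H(\delta,a)\,\lambda(da)\le q\,y_H(\delta)$. As in Sun and Cai (2007), it is attained by thresholding the posterior probability that a claim is false. That posterior combines the measurement model with the prior $\lambda$, as the scale simulation random variables of Nixon et al. (2022) do.

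**Theorem 2.5 (Least Favorable Scale Model).** $\mathcal Y(q)=\inf_\lambda\mathcal Y_\lambda(q)$, and the infimum may be restricted to finitely supported $\lambda$.

Frequentist validity over all admissible scales thus costs exactly as much as adopting the least favorable scale model.

### 2.6 The Resolution Limit

Corollary 2.4 fixes $q$ as the number of taxa grows. With finitely many taxa, noise can disguise a tie as a spread of distinct effects. This puts a floor under the levels that can be reached without scale.

Let $X_d=\mu_d+\sigma\varepsilon_d$, with known $\sigma$ and independent standard normal $\varepsilon_d$. Suppose that $m$ taxa have effects $\theta_d$ drawn independently from a bounded, almost everywhere continuous density $g$. The other $D-m\ge0$ taxa are unchanged. Let $m\to\infty$ with
$$\sigma^2\log D\to0,\qquad m\sigma\ge m^\gamma\quad\text{for a fixed }\gamma>0. \tag{2.3}$$
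No relation between $m$ and $D$ is imposed beyond this. Define
$$h=\frac{2\pi\sigma}{\sqrt{\log(m\sigma)}},\qquad \beta(s)=\max\Big\{\beta\in[0,1]:\ \beta\le\int\min\{g(u),\,s\beta\}\,du\Big\}.$$
Claims are unsigned, and $T$ is the number of changed taxa reported.

**Theorem 2.6 (Resolution Limit).** Assume (2.3), and let $q/h\to s\in(0,\infty)$.

1. The procedure of Section 3.2 uses only the data, $\sigma$ and $q$. It is scale-free at level $q$, for every $D$ and every $\mu\in\mathbb R^D$. If $s\cdot\mathrm{Leb}\{g>0\}\ne1$, it satisfies $\Pr\{T\ge(\beta(s)-\eta)m\}\to1$ for every $\eta>0$.
2. If any sequence of procedures is scale-free at level $q$ and satisfies $\Pr(T\ge\beta m)\to1$, then $\beta\le\beta(s)$.

We have $\beta(s)=1$ exactly when $s\ge\|g\|_\infty$, and $\beta(s)=0$ when $s\cdot\mathrm{Leb}\{g>0\}<1$. The sharp threshold for reporting nearly all changed taxa is therefore
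$$q^*=\frac{2\pi\,\sigma\,\|g\|_\infty}{\sqrt{\log(m\sigma)}} .$$
With known scale, Bonferroni's method reports nearly all of them whenever $\log(1/q)=o(\sigma^{-2})$. The price of not knowing the scale is that the attainable FDR falls only about linearly in $\sigma$, instead of exponentially in $\sigma^{-2}$.

The length $h$ is a resolution. Effects confined to a lattice of spacing slightly below $h$ cannot be told apart from a continuum. Any point $u$ of that lattice could be the null location, and it would hold about $mh\,g(u)$ taxa.

## 3 Scale-Free Procedures

### 3.1 The Tie-Count Step-Up Procedure

Our first procedure makes unsigned claims. It takes intervals $I_d$ and a function $M$, both computed from the data. Here $M(x)$ is an upper confidence bound on the number of taxa with $\mu_d=x$. For some $\alpha\in(0,q)$, we require at every configuration that
$$\Pr\big\{a\in I_d\text{ for all }d\in\mathcal N,\ \text{ and }M(a)\ge|\mathcal N|\big\}\ge1-\alpha. \tag{3.1}$$

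> **Algorithm 1 (Tie-count step-up).**
> 1. Compute the *tie counts* $t_d=\sup_{x\in I_d}M(x)$.
> 2. Set all $U_d=1$, or draw the $U_d$ independently and uniformly from $(0,1)$.
> 3. Let $\hat r$ be the largest $r\in\{0,\dots,D\}$ with $\#\{d:U_dt_d\le(q-\alpha)r\}\ge r$.
> 4. Report $R=\{d:U_dt_d\le(q-\alpha)\hat r\}$.

**Theorem 3.1 (Finite-Sample Validity).**

1. Under (3.1), Algorithm 1 is scale-free at level $q$. With $U_d=1$, it also satisfies $\Pr(\mathrm{FDP}>q-\alpha)\le\alpha$.
2. Let the $I_d$ be simultaneous $1-\alpha$ confidence intervals for the $\mu_d$, and let $M(x)=\#\{d:x\in I_d\}$. Then (3.1) holds, whatever the dependence between taxa.
3. In the setting of part 2, suppose that the intervals cover and have length at most $2\omega$. Let $S$ be a set of taxa such that each $d\in S$ has at most $(q-\alpha)|S|$ taxa $d'$, including itself, with $|\theta_{d'}-\theta_d|\le4\omega$. Then $R\supseteq S$.

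Once the intervals are short enough, any $1/(q-\alpha)$ or more changed taxa with untied effects are all reported. Since $\alpha$ can be small, this matches the count $1/q$ in Proposition 2.2.

On the event in (3.1), the numbers $D/t_d$ sum to at most $D$ over the unchanged taxa. They therefore act as compound e-values (Ignatiadis, Wang and Ramdas, 2024), although no taxon can be tested on its own. Algorithm 1 is the corresponding e-BH procedure (Wang and Ramdas, 2022), randomized as in Xu and Ramdas (2023).

### 3.2 A Sharp Bound on Ties

In the Gaussian model, a better choice of $M$ reaches the resolution limit. It is a localized, one-sided form of the Fourier estimator of the null proportion of Jin (2008).

For positive integers $i$ and $v$, put $\rho_v=\sqrt{v/(1+v)}$ and $w_v(z)=e^{-z^2/(2v)}$. Define
$$L_{i,v}(z)=\frac{w_v(z)}{\rho_v}\int_{-1}^1(1-|t|)\cos\Big(\frac{\sqrt i\,tz}{\rho_v}\Big)e^{it^2/2}\,dt .$$
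Throughout, $i$ is an integer index, so this function is real. With $Z_d(x)=(X_d-x)/\sigma$, let
$$M_{i,v}(x)=\sum_{d=1}^D\Big\{L_{i,v}(Z_d(x))+\frac{w_v(Z_d(x))}{i}\Big\}+4ie^{i}\Big(i+v+\log\frac1\alpha\Big). \tag{3.2}$$
The procedure in Theorem 2.6 is Algorithm 1 with uniform $U_d$ and
$$\alpha=q^2,\qquad M=\inf_{i,v}M_{i,v},\qquad I_d=[X_d-\omega,X_d+\omega],\qquad\omega=\sigma\sqrt{2\log(2D/\alpha)}.$$

### 3.3 Attaining the Frontier

Partition the sample space into the half-open dyadic cubes of side $2^{-j}$ whose coordinates lie in $[-2^j,2^j)$, together with one remaining cell. Let $J$ be the number of cells. A rule is *cellwise* if it is constant on each cell. Let $\|P-P'\|_j$ be the maximum of $|P(B)-P'(B)|$ over unions $B$ of cells.

Write $\hat P$ for the empirical distribution of the $X_d$, and put $\hat y(\delta)=\sum_k\hat P\delta_k$. For $\alpha\in(0,q)$, set
$$\epsilon^2=\frac{\kappa\{J\log(K+1)+\log(3/\alpha)\}}{2D}.$$

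> **Algorithm 2 (Frontier procedure).**
> 1. Form the confidence set $\mathcal H=\{H':\|P_{H'}-\hat P\|_j\le\epsilon\}$.
> 2. Find a cellwise rule $\hat\delta$ that maximizes $\hat y(\delta)$ subject to
> $$e_{H'}(\delta,a')+2\epsilon\le(q-\alpha)\,\hat y(\delta)\quad\text{for all }H'\in\mathcal H,\ a'\in\mathrm{Id}(H').$$
> If no rule is feasible, report nothing.
> 3. Independently for each $d$, make claim $k$ with probability $\hat\delta_k(X_d)$.

Step 2 is a linear program with $JK$ variables and infinitely many constraints. In Theorem 2.3, any tuning with $j\to\infty$, $\alpha\to0$ and $\epsilon\to0$ may be used. Such a tuning exists whenever $\kappa/D\to0$.

## 4 Applications

### 4.1 Measurement Models

**Sequence counts.** Let $X_d=(Y_{d1},\dots,Y_{dN})$. Given the $G_{dn}$, the counts are independent with
$$Y_{dn}\sim\mathrm{Poisson}(\xi_{dn}G_{dn}),\qquad \xi_{dn}=s_nW_{dn}.$$
The sampling fractions $s_n$ are arbitrary and unknown. The $G_{dn}$ are independent copies of a positive variable $G$ of known law, such that $\log G$ has a nowhere vanishing characteristic function.

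Taking $G$ gamma gives negative binomial counts. Taking $G$ log-normal gives Poisson log-normal counts. Taking $G=1$ gives the product multinomial model, conditionally on the column totals. Here $\mu(\xi_d)$ is the contrast of $\log\xi_{dn}$ between conditions, and $a$ is the same contrast of $\log s_n$.

**Gaussian summaries.** Let $X_d$ be a $N(\mu_d,\sigma^2)$ estimate with known $\sigma$. Alternatively, let the variances $\sigma_d^2$ be unknown and taxon-specific. In that case $X_d$ also contains $\log S_d^2$, where $S_d^2\sim\sigma_d^2\chi^2_k/k$ is independent of the estimate and $k$ is fixed.

**Proposition 4.1.** These models satisfy (A1) and (A2).

For multinomial data with fixed totals, Theorem 3.1 applies directly. Clopper–Pearson intervals for the $DN$ proportions, each at level $1-\alpha/(DN)$, yield simultaneous intervals for the $\mu_d$.

Taxon-specific detection efficiencies that are constant across samples change all the $\mu_d$ by one common constant (McLaren, Willis and Callahan, 2019). Scale-free procedures are therefore also valid under this form of compositional bias.

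### 4.2 The Studies of Nixon et al.

In the antibiotic simulation of Nixon et al. (2022), the population LFCs take four values: $0$, $\log\frac34$, $\log\frac12$ and $\log\frac14$. By Proposition 2.2, a scale-free procedure at level 0.05 reports anything with probability at most 0.2. Information about scale is indispensable there because there are so few distinct effects.

Their bioreactor analysis counts a wrong sign as an error, so it too requires information about scale. For an interval assumption on total load, (2.2) with signed claims gives the best possible yield in the limit of many taxa.

## 5 Discussion

The impossibility theorems of SRI are correct for each taxon separately, but they do not extend to the FDR. One unknown number cannot make many different effects vanish together. What limits unsigned discovery is the number of taxa that may share an effect. That number can be bounded from compositional data alone, and Theorems 2.3 and 2.6 give the resulting limits exactly.

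A scale-free guarantee concerns the list as a whole. It certifies neither a particular entry nor a direction of change. Theorem 2.6 also shows that small FDR levels require standard errors well below the spread of the effects. Small studies will still benefit from measuring load.

The optimality results are asymptotic, and we have not evaluated the procedures on data. Algorithm 2 establishes attainability, and we make no claim about its running time or its efficiency for small $D$. Two problems remain open: the exact limits when effects are both rare and weak, and the analogous theory for covariance networks, where the unidentified part of the estimand has dimension $D$.

---

# Supplement: Proofs

## A. Finite-Sample Results

### A.1 Proof of Proposition 2.2

The law of the output does not depend on $a$. For part 1, let $a$ range over the $k$ values taken by the $\mu_d$. The corresponding FDPs sum to $\mathbf 1\{R\neq\emptyset\}$. For part 2, the same is true of the two FDPs obtained from one $a>\max_d\mu_d$ and one $a<\min_d\mu_d$. Take expectations. ∎

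### A.2 Proof of Theorem 3.1

Put $q'=q-\alpha$. Maximality of $\hat r$ gives $|R|=\hat r$. On the event in (3.1), every $d\in\mathcal N$ has $t_d\ge M(a)\ge|\mathcal N|$.

Suppose first that $U_d=1$. If some $d\in\mathcal N$ is reported on this event, then $V\le|\mathcal N|\le t_d\le q'|R|$. Hence $\mathrm{FDP}\le q'$.

Suppose next that the $U_d$ are uniform, and condition on data in this event. For $d\in\mathcal N$, let $r_d\ge1$ be the value of $\hat r$ when $U_d$ is replaced by 0. It is independent of $U_d$, and it equals $\hat r$ whenever $d\in R$. Therefore
$$\mathbb E[\mathrm{FDP}\mid\text{data}]\le\sum_{d\in\mathcal N}\mathbb E\Big[\frac{\mathbf 1\{U_dt_d\le q'r_d\}}{r_d}\,\Big|\,\text{data}\Big]\le\sum_{d\in\mathcal N}\frac{q'}{t_d}\le q'.$$
In both cases $\mathrm{FDR}\le q'+\alpha=q$, which proves part 1.

For part 2, if all the intervals cover, then $a=\mu_d\in I_d$ for each $d\in\mathcal N$. It follows that $M(a)\ge|\mathcal N|$.

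For part 3, if $I_d$ meets $I_{d'}$, then $|\theta_d-\theta_{d'}|\le4\omega$. So $t_d\le q'|S|$ for every $d\in S$. This gives $\hat r\ge|S|$ and $S\subseteq R$. ∎

## B. The Discovery Frontier

Let $\ell_k(x,a)$ be the conditional probability that $\mu(\xi)-a\in F_k$ given $X=x$, when $\xi\sim H$ and $X\sim P_\xi$. Then
$$e_H(\delta,a)-q\,y_H(\delta)=\sum_k\int\delta_k(x)\{\ell_k(x,a)-q\}\,P_H(dx). \tag{B.1}$$
The rules form a convex, weak\* compact subset of $L^\infty(P_H)^K$. This set is sequentially compact because $L^1(P_H)$ is separable. The maps $y_H$ and $e_H(\cdot,a)$ are linear and weak\* continuous. In particular, the supremum in (2.2) is attained.

### B.1 Proof of Theorem 2.3, Part 1

Let $f_1,\dots,f_D$ take values in $[0,1]$. By (A3) and Hoeffding's lemma, the centered sum $S=\sum_d\{f_d(X_d)-\mathbb Ef_d(X_d)\}$ satisfies $\mathbb Ee^{tS}\le e^{D\kappa t^2/8}$. Hence
$$\Pr(S>D\epsilon)\le e^{-2D\epsilon^2/\kappa}=\frac{\alpha}{3(K+1)^{J}}. \tag{B.2}$$
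Fix an admissible configuration, so that $a\in\mathrm{Id}(H_D)$. Define
$$\tilde e(\delta)=D^{-1}\sum_{d,k}\delta_k(X_d)\mathbf 1\{\theta_d\in F_k\},$$
whose expectation is $e_{H_D}(\delta,a)$. Each of the following events fails with probability at most $\alpha/3$.

1. $H_D\in\mathcal H$. Apply (B.2) to the $2^J$ unions of cells. This family is closed under complements, so the bound is two-sided.
2. $\tilde e(\delta)\le e_{H_D}(\delta,a)+\epsilon$ for all cellwise $\delta$. By linearity, it suffices to apply (B.2) to the $(K+1)^J$ nonrandomized cellwise rules.
3. $V-(q-\alpha)|R|\le D\{\tilde e(\hat\delta)-(q-\alpha)\hat y(\hat\delta)+\epsilon\}$, whenever $\hat\delta$ exists. Given the data, the left side is a sum of $D$ independent variables with ranges of length at most one, so Hoeffding's inequality applies.

On all three events, the constraint in Algorithm 2 at $(H_D,a)$ gives $V\le(q-\alpha)|R|$. This is also true when nothing is reported. Thus $\mathrm{FDR}\le(q-\alpha)+\alpha=q$. ∎

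### B.2 Proof of Theorem 2.3, Part 2

Let $\mathcal H_D^+=\{H':\|P_{H'}-P_{H_D}\|_j\le2\epsilon\}$. This set is not random.

**Lemma B.1.** For every fixed rule $\delta$,
$$\limsup_{D\to\infty}\ \sup\{e_{H'}(\delta,a'):H'\in\mathcal H^+_D,\ a'\in\mathrm{Id}(H')\}\le\sup_{a\in\mathrm{Id}(H)}e_H(\delta,a).$$

*Proof.* Choose pairs $(H'_D,a_D)$ approaching the left side along a subsequence, with $a_D\to\bar a\in[-\infty,\infty]$.

Every dyadic cube $B$ of side at most one is eventually a union of cells. By (A1), $P_{H_D}(B)\to P_H(B)$, and hence $P_{H'_D}(B)\to P_H(B)$. Every open set is a countable disjoint union of such cubes. Fatou's lemma and the portmanteau theorem then give $P_{H'_D}\to P_H$ weakly. By (A2), $H_D'\to H$ weakly.

Let $\bar F_k$ be the closure of $F_k$ in $[-\infty,\infty]$. By (A1), the function
$$\chi(\xi,a)=\sum_k\mathbf 1\{\mu(\xi)-a\in\bar F_k\}\,P_\xi\delta_k$$
is bounded and upper semicontinuous on $\Xi\times[-\infty,\infty]$. The set $\{(\xi,a):\mu(\xi)=a\}$ is closed in the same space. The portmanteau theorem gives
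$$\limsup e_{H'_D}(\delta,a_D)\le\int\chi(\xi,\bar a)\,H(d\xi),\qquad \nu\le\limsup H'_D(\mu=a_D)\le H(\mu=\bar a).$$
If $\bar a$ is finite, then $\bar a\in\mathrm{Id}(H)$, and the integral equals $e_H(\delta,\bar a)$.

If $\bar a$ is infinite, the second inequality forces $\nu=0$, so that $a_D\in C=\mathrm{Id}(H)$. Since the $F_k$ are intervals, $\chi(\xi,a_D)\to\chi(\xi,\bar a)$ for each $\xi$. The integral therefore equals $\lim e_H(\delta,a_D)$. ∎

There is nothing to prove when $q<q_0$, so let $q>q_0$ and $\eta\in(0,1)$. Choose a rule $\delta^{(1)}$ with positive yield that is feasible in (2.2) at some level $q_1<q$. Let $\delta^{(2)}$ be optimal at level $q$. The mixture $\delta=\eta\delta^{(1)}+(1-\eta)\delta^{(2)}$ has yield at least $\mathcal Y(q)-\eta$. It also satisfies
$$\sup_{a\in\mathrm{Id}(H)}e_H(\delta,a)\le q\,y_H(\delta)-c,\qquad c=\eta(q-q_1)\,y_H(\delta^{(1)})>0.$$

The partitions are nested and generate the Borel sets. By martingale convergence, the conditional expectation of $\delta$ given the cells tends to $\delta$ in $L^1(P_H)$. By (B.1), there is thus a fixed rule $\delta'$, cellwise for all large $j$, that has yield at least $\mathcal Y(q)-2\eta$ and satisfies the last inequality with $c/2$ in place of $c$.

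With probability tending to one, $\|\hat P-P_{H_D}\|_j\le\epsilon$. On this event $\mathcal H\subseteq\mathcal H_D^+$ and $|\hat y(\delta')-y_{H_D}(\delta')|\le\epsilon$. Also $y_{H_D}(\delta')\to y_H(\delta')$ by (A1). Lemma B.1 now shows that $\delta'$ is feasible in Algorithm 2 for large $D$. Hence $\hat y(\hat\delta)\ge\mathcal Y(q)-2\eta-o(1)$.

Finally, $|R|/D-\hat y(\hat\delta)\to0$ in probability, by Hoeffding's inequality given the data. Since $\eta$ is arbitrary, the claim follows. ∎

### B.3 Proof of Theorem 2.3, Part 3

We may assume $y>0$. Let $\mathcal G=\{|R|\ge yD\}$. Put $c_{dk}=y/|R|$ if $\mathcal G$ occurs and taxon $d$ receives claim $k$, and put $c_{dk}=0$ otherwise. Then $\sum_kc_{dk}\le1/D$, so
$$\delta^D_k(x)=\sum_d\mathbb E[c_{dk}\mid X_d=x]$$
defines a rule. Its yield is $y\Pr(\mathcal G)$, which tends to $y$.

Given all the data and the procedure's randomization, the conditional law of $\xi_d$ depends only on $X_d$. Therefore, for every $a$,
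$$e_H(\delta^D,a)=\sum_{d,k}\mathbb E[c_{dk}\,\ell_k(X_d,a)]=y\,\mathbb E[\mathrm{FDP}_a\mathbf 1_{\mathcal G}],$$
where $\mathrm{FDP}_a$ is the FDP when the shift equals $a$.

Fix $a\in\mathrm{Id}(H)$. Either $\nu=0$ or $H(\mu=a)>\nu$. In both cases the configuration $(\xi_1,\dots,\xi_D,a)$ is admissible with probability tending to one. Validity gives $\limsup e_H(\delta^D,a)\le qy$.

Any weak\* limit point of $\delta^D$ thus has yield $y$ and is feasible in (2.2). ∎

### B.4 Proof of Corollary 2.4

For part 1, we have $\mathcal Y\le\mathcal Y^\circ$ because the scale-free program has more constraints. Let $\delta^\circ$ attain $\mathcal Y^\circ(q)$. It satisfies the constraint at $a_0$. For $a\neq a_0$,
$$e_H(\delta^\circ,a)\le H(\mu=a)\le p_1\le q\,y_H(\delta^\circ).$$
So $\delta^\circ$ is feasible for the scale-free program. In part 2, $\mathrm{Id}(H)=\{a_0\}$, and the two programs coincide. ∎

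### B.5 Proof of Theorem 2.5

A rule feasible in (2.2) is feasible for every $\lambda$, so $\mathcal Y\le\mathcal Y_\lambda$. If $\mathcal Y(q)=1$, we are done. Otherwise fix $y\in(\mathcal Y(q),1]$, and let $\mathcal D$ be the compact convex set of rules with yield at least $y$.

Each rule in $\mathcal D$ strictly violates some constraint of (2.2), and strict violation is a weak\* open condition. By compactness, finitely many points $a_1,\dots,a_n\in\mathrm{Id}(H)$ witness all these violations. The compact convex set
$$\big\{\big(e_H(\delta,a_l)-q\,y_H(\delta)\big)_{l\le n}:\delta\in\mathcal D\big\}\subset\mathbb R^n$$
is then disjoint from the nonpositive orthant. Strict separation gives a probability vector $\lambda$ such that $\sum_l\lambda_le_H(\delta,a_l)>q\,y_H(\delta)$ for all $\delta\in\mathcal D$. Hence $\mathcal Y_\lambda(q)\le y$. Let $y\downarrow\mathcal Y(q)$. ∎

## C. The Resolution Limit

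Write $\Lambda=\log(m\sigma)$. The condition $\sigma^2\log D\to0$ implies
$$D^A e^{-c/\sigma^2}\to0\quad\text{for all fixed }A,c>0. \tag{C.1}$$
By (2.3), $\sigma\ge1/m$, and every positive power of $m\sigma$ dominates every power of $\log m$. We label the changed taxa $1,\dots,m$. After translating the data, we may assume that the true shift is $a=0$.

### C.1 Proof of Theorem 2.6, Part 1: Validity

Here $\mu\in\mathbb R^D$ and $a$ are arbitrary. Fix $i$ and $v$, and write $L$, $w$ and $\rho$ without subscripts. For $Z\sim N(u,1)$ and bounded $f$, completing the square gives
$$\mathbb E[w(Z)f(Z)]=\rho\, e^{-u^2/(2+2v)}\,\mathbb Ef(Z'),\qquad Z'\sim N(\rho^2u,\rho^2).$$
Also $\mathbb E\cos(\sqrt i\,tZ'/\rho)=\cos(\sqrt i\,\rho ut)\,e^{-it^2/2}$. It follows that
$$\mathbb EL(Z)=\Psi(u):=e^{-u^2/(2+2v)}\left(\frac{\sin(\sqrt i\,\rho u/2)}{\sqrt i\,\rho u/2}\right)^2 .$$
This is a damped Fejér kernel. With $B=2e^{i/2}$, we have
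$$\Psi\ge0,\qquad\Psi(0)=1,\qquad\int\Psi\le\frac{2\pi}{\sqrt i\,\rho},\qquad |L|\le Bw. \tag{C.2}$$

Put $L_d=L(Z_d(a))$ and $\lambda=1/(iB^2)$, so that $\lambda|L_d|\le1/2$. The inequality $e^{x-x^2}\le1+x$ for $x\ge-1/2$ gives
$$\mathbb E\exp(-\lambda L_d-\lambda^2L_d^2)\le\exp(-\lambda\,\mathbb EL_d).$$
By independence and Markov's inequality, except with probability $\alpha e^{-i-v}$,
$$|\mathcal N|\le\sum_d\mathbb EL_d\le\sum_d(L_d+\lambda L_d^2)+\frac{i+v+\log(1/\alpha)}{\lambda}\le M_{i,v}(a).$$
The last step uses $\lambda L_d^2\le w(Z_d(a))/i$ and $1/\lambda=4ie^i$.

These failure probabilities sum to $\alpha/(e-1)^2<\alpha/2$. Moreover, $\Pr(\max_d|\sigma\varepsilon_d|>\omega)\le De^{-\omega^2/(2\sigma^2)}=\alpha/2$. So (3.1) holds, and Theorem 3.1 applies. ∎

### C.2 Proof of Theorem 2.6, Part 1: Power

Since $\alpha=q^2$ and $q\sim sh$, we have $\alpha\to0$, $\log(1/\alpha)=O(\log m)$ and $\omega\to0$. For $\eta>0$, define
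$$g_\eta(u)=\eta+\sup_{|u'-u|<\eta}g(u').$$

**Lemma C.1.** Fix $\eta>0$ and a compact set $\mathcal K\subset\mathbb R\setminus\{0\}$. With probability tending to one, $t_d\le mh\,g_\eta(\mu_d)$ for every $d\le m$ with $\mu_d\in\mathcal K$.

*Proof.* Let $\mathcal K'$ be a compact neighborhood of $\mathcal K$ that excludes 0. Choose $\eta_1\in(0,1)$ and $v$ so that $\vartheta=(1-\eta_1)^{-1/2}\rho_v^{-1}$ satisfies $(\vartheta-1)\sup g<\eta/2$. Take $i=\lfloor(1-\eta_1)\Lambda\rfloor$, so that $B^2\le4(m\sigma)^{1-\eta_1}$. Put $\psi=L+w/i$, which satisfies $|\psi|\le2Bw$.

We work on the event $\max_d|\sigma\varepsilon_d|\le\omega$, whose probability tends to one. We bound the parts of (3.2) uniformly over $x\in\mathcal K'$.

*The constant term.* It is $O((m\sigma)^{1-\eta_1}\log^2m)=o(mh)$.

*The unchanged taxa.* Each has $|X_d-x|\ge c$ for a fixed $c>0$. Together they contribute at most $2DBe^{-c^2/(2v\sigma^2)}$, which tends to zero by (C.1).

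*The mean contribution of the changed taxa.* Their observations are independent, with density $g*\varphi_\sigma\le\sup g$. By (C.1) and (C.2),
$$m\,\mathbb E\psi(Z_1(x))=m\sigma\int\Psi(z)\,g(x+\sigma z)\,dz+O\Big(\frac{m\sigma}{i}\Big)\le mh\Big\{\vartheta\sup_{|u-x|\le\eta/2}g(u)+o(1)\Big\}.$$

*The fluctuation of that contribution.* We have $\mathbb E\psi(Z_1(x))^2=O(B^2\sigma)$. Cover $\mathcal K'$ by a grid of mesh $\sigma/m^2$, which has $O(m^3)$ points. By Bernstein's inequality and a union bound, with probability tending to one the fluctuation at every grid point is
$$O\big(B\sqrt{m\sigma\log m}+B\log m\big)=o(mh).$$
The function $\psi$ has Lipschitz constant $O(B\sqrt i)$. Between grid points, the sum and its mean therefore change by $O(B\sqrt i/m)=o(1)$.

Together these bounds give $M(x)\le mh\{\eta+\sup_{|u-x|\le\eta/2}g(u)\}$ for all $x\in\mathcal K'$. If $\mu_d\in\mathcal K$, then $I_d\subseteq[\mu_d-2\omega,\mu_d+2\omega]$. For large $m$, this interval lies in $\mathcal K'$ and $2\omega<\eta/2$. The lemma follows. ∎

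If $s\cdot\mathrm{Leb}\{g>0\}<1$, then $\beta(s)=0$ and there is nothing to prove. Suppose that $s\cdot\mathrm{Leb}\{g>0\}>1$. The concave function $\beta\mapsto\int\min(g,s\beta)$ vanishes at zero, and its slope there exceeds one. Therefore
$$\int\min(g,s\beta)>\beta\qquad\text{for all }0<\beta<\beta(s).$$
Fix such a $\beta$. As $\eta\downarrow0$, $g_\eta\to g$ almost everywhere. By dominated convergence, we can choose $\eta$, $\mathcal K$ and $s'<s$ so that
$$\int_{\mathcal K}g(u)\min\Big\{1,\frac{s'\beta}{g_\eta(u)}\Big\}\,du>\beta .$$
The left side is the probability that $\mu_d\in\mathcal K$ and $U_d\,g_\eta(\mu_d)\le s'\beta$. By the law of large numbers, with probability tending to one at least $r=\lceil\beta m\rceil$ changed taxa have this property.

By Lemma C.1, each of them has $U_dt_d\le s'\beta mh\le(q-\alpha)r$ for large $m$. Thus $\hat r\ge r$, and all of these taxa are reported. ∎

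### C.3 Proof of Theorem 2.6, Part 2

We replace a small piece of $g$ by a lattice measure that the data cannot detect. Lower bounds based on matching low Fourier frequencies go back at least to Cai and Jin (2010).

Let $\mathbb P$ denote the stated model, and let $\mathbb E$ be its expectation. Assume $\beta>0$ and fix $\eta>0$. Since $\mathrm{FDR}\le q\to0$ at $a=0$, the event
$$\mathcal G=\{T\ge\beta m,\ |R|\le(1+\eta)T\}$$
has $\mathbb P(\mathcal G)\to1$. Here $T=|R\cap\{1,\dots,m\}|$ is a function of the output.

For $d\le m$, put $c_d=1/T$ if $\mathcal G$ occurs and $d\in R$, and put $c_d=0$ otherwise. Define
$$Q(u)=\sum_{d\le m}c_d\,\varphi_\sigma(X_d-u),\qquad\hat f(u)=\frac1m\sum_{d\le m}\varphi_\sigma(X_d-u).$$
Then $\int Q=\mathbf 1_{\mathcal G}$ and $Q\le\hat f/\beta$. Moreover, $\mathbb E\hat f=g*\varphi_{\sqrt2\sigma}\to g$ in $L^1$. Also $\mathbb E\hat f(u)^2\le(\sup g)^2+O(1/(m\sigma))$, which is bounded.

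**Lemma C.2.** If $u\ne0$ is a continuity point of $g$ with $g(u)>0$, then $\limsup\mathbb EQ(u)\le(1+\eta)^2s$.

The lemma implies the theorem. Indeed,
$$\mathbb EQ\le\min(\mathbb EQ,\,g/\beta)+|\mathbb E\hat f-g|/\beta.$$
Integrating and applying the reverse Fatou lemma gives
$$1=\lim\int\mathbb EQ(u)\,du\le\int\min\{(1+\eta)^2s,\ g(u)/\beta\}\,du .$$
Letting $\eta\downarrow0$ yields $\beta\le\int\min(g,s\beta)$, and so $\beta\le\beta(s)$.

*Proof of Lemma C.2.* There are four steps.

*Step 1: the lattice alternative.* Fix $b\in(0,g(u))$ and $r_0>0$ such that $g\ge b$ on $[u-r_0,u+r_0]$. Put
$$g_1(x)=b\,e^{-\eta(x-u)^2/(2\sigma^2)},\qquad g_0=g-g_1\mathbf 1_{[u-r_0,u+r_0]}\ge0,\qquad h'=\frac h{1+\eta}.$$
Let $\Gamma_1$ be the measure that places mass $h'g_1(u+kh')$ at $u+kh'$ for each $k\in\mathbb Z$. Let $\Gamma=g_0\,dx+\Gamma_1$.

Define $\mathbb P_u$ like $\mathbb P$, except that $\mu_1,\dots,\mu_m$ are drawn from $\Gamma/\Gamma(\mathbb R)$. Write $f=g*\varphi_\sigma$ and $\tilde f=\Gamma*\varphi_\sigma$.

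*Step 2: the alternative is undetectable.* As a function of $y$, the product $g_1(y)\varphi_\sigma(x-y)$ equals $(g_1*\varphi_\sigma)(x)$ times a normal density of variance $\sigma^2/(1+\eta)$. Poisson summation gives, for every $x$,
$$\Big|\frac{(\Gamma_1*\varphi_\sigma)(x)}{(g_1*\varphi_\sigma)(x)}-1\Big|\le\zeta:=2\sum_{k\ge1}\exp\Big(-\frac{2\pi^2k^2\sigma^2}{(1+\eta)h'^2}\Big)=2\sum_{k\ge1}e^{-k^2(1+\eta)\Lambda/2}. \tag{C.3}$$
Thus $\zeta=O((m\sigma)^{-(1+\eta)/2})$. Let $\epsilon_1=\int_{|x-u|>r_0}g_1$. By (C.1), $m\epsilon_1\to0$.

Compare both $f$ and $\tilde f$ with $(g_0+g_1)*\varphi_\sigma$. For the first comparison use $(\sqrt x-\sqrt y)^2\le|x-y|$. For the second use $(\sqrt x-\sqrt y)^2\le(x-y)^2/x$ and (C.3). We obtain
$$\big\|\sqrt f-\sqrt{\tilde f}\big\|_2\le\epsilon_2:=\sqrt{\epsilon_1}+\zeta\Big(\int g_1\Big)^{1/2}.$$
By the triangle inequality, $|\sqrt{\Gamma(\mathbb R)}-1|\le\epsilon_2$. The Hellinger distance between $f$ and $\tilde f/\Gamma(\mathbb R)$ is therefore at most $2\epsilon_2$.

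Since $\int g_1=O(\sigma)$, we have $m\epsilon_2^2=O(m\epsilon_1+(m\sigma)^{-\eta})\to0$. Hence the laws of the data under $\mathbb P$ and $\mathbb P_u$ are at total variation distance at most $2\sqrt m\,\epsilon_2\to0$.

*Step 3: validity at the shift $a=u$.* By (C.3), $\tilde f\le(1+\zeta)(f+\epsilon_1/\sigma)$. By continuity of $g$ at $u$, the right side tends to $g(u)$ uniformly on $|x-u|\le\sqrt\sigma$. On this interval, for $d\le m$,
$$\mathbb P_u(\mu_d=u\mid X_d=x)=\frac{h'b\,\varphi_\sigma(x-u)}{\tilde f(x)}\ge(1-o(1))\,\frac{h'b}{g(u)}\,\varphi_\sigma(x-u).$$
Let $Q'$ be the part of the sum $Q(u)$ that comes from $|X_d-u|\le\sqrt\sigma$.

When $a=u$, every reported taxon with $\mu_d=u$ is a false discovery. The procedure is scale-free, so its FDR bound holds for each $\mu$ and may be averaged under $\mathbb P_u$. This gives
$$q\ge\frac1{1+\eta}\,\mathbb E_u\sum_{d\le m}c_d\mathbf 1\{\mu_d=u\}\ge(1-o(1))\,\frac{h\,b}{(1+\eta)^2g(u)}\,\mathbb E_uQ'.$$
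Hence $\limsup\mathbb E_uQ'\le(1+\eta)^2s\,g(u)/b$.

*Step 4: return to $\mathbb P$.* We have
$$\mathbb E[Q(u)-Q']\le\frac{\sup g}{\beta}\int_{|x|>\sqrt\sigma}\varphi_\sigma(x)\,dx\to0.$$
The second moment of $Q'$ under $\mathbb P$ is bounded. For any fixed $A>0$, Step 2 therefore gives
$$\mathbb EQ'\le\mathbb E\min(Q',A)+O(1/A)\le\mathbb E_uQ'+o(1)+O(1/A).$$
Let $m\to\infty$, then $A\to\infty$, and finally $b\uparrow g(u)$. This proves the lemma and the theorem. ∎

## D. Proof of Proposition 4.1

In each model the density or mass function is continuous in $\xi$. Condition (A1) follows from Scheffé's lemma. It remains to check (A2).

*Counts.* Here $\Xi=(0,\infty)^N$. For $z\in[0,1]^N$,
$$\mathbb E\prod_n(1-z_n)^{Y_n}=\mathbb E\exp\Big(-\sum_nz_n\xi_nG_n\Big).$$
Weak convergence of the count distributions gives convergence of these Laplace transforms. The vectors $(\xi_nG_n)_{n\le N}$ therefore converge in law. The limit is concentrated on the open orthant, so their coordinatewise logarithms also converge in law. Divide their characteristic functions by that of $(\log G_n)_{n\le N}$, which never vanishes. Lévy's continuity theorem then gives convergence in law of $\log\xi$.

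*Known variance.* The same division applies, using the Gaussian characteristic function.

*Unknown variances.* Here $\xi=(\mu,\sigma^2)$. The variable $\log S^2$ is $\log\sigma^2$ plus independent noise of fixed law. Tightness of the data thus gives tightness of $\log\sigma^2$, and then of $\mu$. By (A1) and a subsequence argument, it suffices to show that $P_H$ determines $H$.

The characteristic function of $P_H$ at $(t,t')$ is
$$\phi(t')\int \exp\big(\mathrm it\mu-t^2\sigma^2/2+\mathrm it'\log\sigma^2\big)\,dH,$$
where $\mathrm i=\sqrt{-1}$ and $\phi$ is the nowhere vanishing characteristic function of $\log(\chi_k^2/k)$. For each $t$, this determines the complex measure $A\mapsto\int_{\sigma^2\in A}e^{\mathrm it\mu-t^2\sigma^2/2}\,dH$. It therefore determines $\int_{\sigma^2\in A}e^{\mathrm it\mu}\,dH$ for every bounded Borel set $A$. These integrals determine $H$. ∎
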